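\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{chngcntr}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\EGV}{EGV}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}
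\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\derR}{\mathbf{R}}
\newcommand{\Ltensor}{\otimes^{\mathbf{L}}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Extremal sheaves and reconstruction]{Extremal generic vanishing sheaves and the reconstruction of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the abelian category of extremal generic vanishing sheaves with $d$-dimensional support on a $g$-dimensional complex abelian variety determines the variety, together with the supports of all objects, whenever $0<d<g/2$. This proves a conjecture of Yuesen Chen in every case except $d=g/2$. We also show that reconstruction in the middle dimension fails on abelian surfaces.
\end{abstract}

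\maketitle

\section{Introduction}

Generic vanishing theory studies how the cohomology of a coherent sheaf on a complex abelian variety changes when the sheaf is twisted by topologically trivial line bundles. It began with the work of Green and Lazarsfeld \cite{GL}, and was recast in terms of the Fourier-Mukai transform by Hacon \cite{Hacon} and by Pareschi and Popa \cite{PP}. Recently, Chen \cite{Chen} singled out those generic vanishing sheaves for which the sheaf and its transform together have the smallest possible supports, and found that they behave in many ways like holonomic $\mathscr{D}$-modules. In this paper, we ask how much of the abelian variety can be recovered from them. We first recall the definition.

\begin{definition*}
For a coherent sheaf $F$ on a complex abelian variety $A$ of dimension $g$, set
\[
 V^i(F)=\{\alpha\in\Pic^0(A) \mid H^i(A,F\otimes\alpha)\neq0\}.
\]
One calls $F$ a \emph{GV-sheaf} if $\codim V^i(F)\geq i$ for all $i$. A nonzero GV-sheaf satisfies $\dim\Supp F+\dim V^0(F)\geq g$, and it is \emph{extremal} if equality holds. We write $\EGV_d(A)$ for the full subcategory of coherent sheaves formed by the zero sheaf and the extremal sheaves with $d$-dimensional support.
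\end{definition*}

The basic example, with $d=1$, is a line bundle without cohomology on a curve in $A$. Chen proved that $\EGV_d(A)$ is an abelian category in which every object has finite length, and that the Fourier-Mukai transform identifies it with $\EGV_{g-d}(\Ah)$, where $\Ah=\Pic^0(A)$. It is therefore enough to study the range $d\leq g/2$.

By a theorem of Gabriel \cite{Gabriel}, a variety is determined by its category of coherent sheaves, because closed subsets can be read off from Serre subcategories. That method does not apply here: in a category of finite length, \emph{every} set of simple objects generates a Serre subcategory. Chen nevertheless showed that for $g\geq3$, the category $\EGV_1(A)$ determines $A$ and the supports of all its objects \cite[Theorem~D]{Chen}, and conjectured that supports can also be recovered for $2\leq d\leq g/2$ \cite[Conjecture~6.3]{Chen}. Our main result proves this for all $d<g/2$.

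\begin{introtheorem}\label{thm:main}
Let $A$ and $B$ be complex abelian varieties of dimension $g$, and let $0<d<g/2$. For every $\CC$-linear equivalence $\Psi\colon\EGV_d(A)\to\EGV_d(B)$, there is a unique isomorphism of varieties $f\colon A\to B$ such that
\[
 f(\Supp F)=\Supp\Psi(F)\quad\text{for every $F\in\EGV_d(A)$.}
\]
\end{introtheorem}

In particular, the conjecture holds for all abelian varieties of odd dimension. It also follows that, away from the middle dimension, Fourier-Mukai duality accounts for all coincidences among these categories.

\begin{introtheorem}\label{thm:classification}
Let $A$ and $B$ be complex abelian varieties, let $0<d<g=\dim A$ and $0<e<\dim B$, and assume that $2d\neq g$. Then $\EGV_d(A)$ and $\EGV_e(B)$ are equivalent as $\CC$-linear categories if and only if either $B\simeq A$ and $e=d$, or $B\simeq\Ah$ and $e=g-d$.
\end{introtheorem}

We do \emph{not} settle the remaining case $d=g/2\geq2$ of the conjecture. The hypothesis $2d\neq g$ cannot simply be deleted from Theorem~\ref{thm:classification}, however, as the case of surfaces shows. (This case lies outside the range of both Chen's theorem and Chen's conjecture.)

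\begin{introtheorem}\label{thm:surfaces}
If $A$ and $B$ are any two principally polarized abelian surfaces of Picard number one, then $\EGV_1(A)$ and $\EGV_1(B)$ are equivalent as $\CC$-linear categories.
\end{introtheorem}

The outline of the proof of Theorem~\ref{thm:main} is that of Chen's argument for $d=1$. One first recovers inclusions between supports, and then points as crossings of supports. Self-extensions show that the resulting bijection is algebraic on suitable curves, and the group law shows that it is algebraic everywhere. What makes $d\geq2$ harder is that two supports without a common component can meet in a set of positive dimension, whose contribution to the groups $\Ext^i$ may be very small or zero. Moreover, there is no classification of extremal sheaves, so we know nothing in advance about the image under $\Psi$ of even the simplest object.

We deal with this by moving one of the two sheaves by all of $A\times\Ah$. Translations, together with the new intersection theorem, give a criterion for one support to be contained in another (Proposition~\ref{prop:incidence}). Twists give a criterion for two supports to meet in exactly one point (Proposition~\ref{prop:one-point}): under a numerical condition, the groups $\Ext^{g-d}(F,G\otimes\alpha)$ are the fibers of a topologically trivial line bundle on $\Ah$, and the point of $A$ defined by this line bundle is the entire intersection. A priori, $\Psi$ need not be compatible with twists. But a twist on $B$ induces an autoequivalence of $\EGV_d(A)$ that fixes all supports, and we show that it cannot change the local structure of the sheaves that we use for testing.

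\section{Extremal sheaves}

\subsection{Basic properties}

We work over $\CC$. Supports carry their reduced structure, $t_a$ denotes translation by $a$, and we identify all tangent spaces of an abelian variety $A$ with $T_0A$. Let $\derR\Phi\colon D^b(A)\to D^b(\Ah)$ be the Fourier-Mukai transform. It is an equivalence \cite{Mukai}, and it takes the skyscraper sheaf $\CC(y)$ to the line bundle $P_y\in\Pic^0(\Ah)$ corresponding to the point $y\in A$.

The category $\EGV_d(A)$ is clearly preserved by translations and by twists by elements of $\Pic^0(A)$. The following theorem collects the results from \cite{Chen} that we need.

\begin{theorem}[Chen]\label{thm:chen}
Let $A$ be an abelian variety of dimension $g$, and let $0<d<g$.
\begin{enumerate}[label=(\alph*)]
\item\label{en:abelian} $\EGV_d(A)$ is an abelian subcategory of the category of coherent sheaves, closed under extensions, in which every object has finite length. Its nonzero objects are Cohen-Macaulay of pure dimension $d$. It is equivalent to $\EGV_{g-d}(\Ah)$.
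\item\label{en:ext} The Yoneda groups $\Ext^i(F,G)$ in $\EGV_d(A)$ agree with those in the category of coherent sheaves.
\item\label{en:curves} Every reduced curve $C\subseteq A$ carries a line bundle $L$ with $H^0(C,L)=H^1(C,L)=0$, and every such $L$ belongs to $\EGV_1(A)$.
\item\label{en:convolution} Let $F_1,\dotsc,F_d\in\EGV_1(A)$, and let $s\colon A^d\to A$ be the addition morphism. If $\dim\bigcap_iV^0(F_i)\leq g-d$, then $\derR s_*(F_1\boxtimes\dotsb\boxtimes F_d)$ is a sheaf in $\EGV_d(A)$.
\item\label{en:dimensions} If $\EGV_d(A)$ is equivalent, as a $\CC$-linear category, to $\EGV_e(B)$ with $0<e<\dim B$, then $\dim B=g$ and $e\in\{d,g-d\}$.
\end{enumerate}
\end{theorem}

These are, in order, Theorem~A, Theorem~B, Corollary~2.20, Theorem~2.26 and Theorem~D(i) of \cite{Chen}. By \ref{en:ext}, a $\CC$-linear equivalence between two such categories induces linear isomorphisms on all the groups $\Ext^i$ of coherent sheaves. We use this without further comment.

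For $F\in\EGV_d(A)$, we set $F^D=\mathscr{E}xt^{g-d}(F,\shO_A)$. This sheaf has the same support as $F$. Because $F$ is Cohen-Macaulay, we have
\begin{equation}\label{eq:ext}
 \Ext^{g-d+i}(F,G)\simeq H^i\bigl(A,F^D\Ltensor G\bigr).
\end{equation}
If $F$ is isomorphic near a point to the structure sheaf of a smooth subvariety, then so is $F^D$.

\subsection{Sums of curves}\label{par:curves}

From here until the end of \S\ref{par:proof}, we assume that $0<d<g/2$; in particular, $g\geq3$. In this section, we construct extremal sheaves whose support passes through a given point in given directions, and otherwise stays away from a given subvariety.

\begin{definition}
A \emph{system} of length $k\geq0$ is a sequence $(C_1,\dotsc,C_k)$ of reduced curves in $A$, all of whose irreducible components contain the origin. It \emph{avoids} a closed subset $W\subseteq A$ if, for points $c_i\in C_i$,
\[
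 c_1+\dotsb+c_k\in W\cup\{0\}\quad\Longrightarrow\quad c_1=\dotsb=c_k=0.
\]
\end{definition}

This condition does not depend on the order of the curves, and it passes to subsequences. The empty system avoids every $W$.

\begin{lemma}\label{lem:avoid}
Let $v\in T_0A$ be nonzero. Suppose that $(C_1,\dotsc,C_k)$ avoids $W$, and that $\dim(W\cup\{0\})+k\leq g-2$. Then there is a smooth connected curve $C$ through the origin, tangent to $v$, such that $(C_1,\dotsc,C_k,C)$ avoids $W$. The same curve $C$ can be made to work for finitely many systems and subsets at once.
\end{lemma}

\begin{proof}
The closed set $W'=(W\cup\{0\})-C_1-\dotsb-C_k$ has dimension at most $g-2$; if there are several such sets, let $W'$ be their union. It suffices to find $C$ with $C\cap W'=\{0\}$. Let $\mathscr{I}$ be the ideal of the subscheme of length two defined by $v$, and choose an ample line bundle $H$ such that $\mathscr{I}\otimes H$ is globally generated. Let $C$ be the zero locus of $g-1$ general sections. Their differentials at the origin span the annihilator of $v$, and so $C$ is smooth at the origin and tangent to $v$. By Bertini's theorem, it is smooth elsewhere and disjoint from $W'\setminus\{0\}$. It is connected because it is a complete intersection of ample divisors.
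\end{proof}

\begin{lemma}\label{lem:sum}
Let $C_1,\dotsc,C_d\subseteq A$ be reduced curves, let $s\colon C_1\times\dotsb\times C_d\to A$ be the addition morphism, and let $Z$ be its image. There are line bundles $L_i$ on $C_i$ such that
\[
 T=\derR s_*(L_1\boxtimes\dotsb\boxtimes L_d)\in\EGV_d(A).
\]
Suppose that $p\in Z$ has only one preimage $(c_1,\dotsc,c_d)$, and that the Zariski tangent spaces $T_{c_i}C_i$ are linearly independent. Then $s$ is a closed embedding over a neighborhood of $p$, and $T\simeq\shO_Z$ near $p$.
\end{lemma}

\begin{proof}
Choose $L_i\in\EGV_1(A)$ by Theorem~\ref{thm:chen}\ref{en:curves}. Each $V^0(L_i)$ has dimension $g-1$, and twisting $L_i$ by an element of $\Pic^0(A)$ translates it. After general twists, the intersection of these $d$ sets has dimension at most $g-d$, and Theorem~\ref{thm:chen}\ref{en:convolution} applies. The assumptions on $p$ say that the scheme-theoretic fiber of the proper morphism $s$ over $p$ is a reduced point. This gives the second assertion.
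\end{proof}

Suppose that $(C_1,\dotsc,C_d)$ is a system that avoids the empty set, and that the spaces $T_0C_i$ are linearly independent. Given $x\in A$, we call the translate $t_{x*}T$ of the sheaf in Lemma~\ref{lem:sum} a \emph{test sheaf at $x$}. Near $x$, it is isomorphic to the structure sheaf of $Z=x+C_1+\dotsb+C_d$, and $T_xZ=\bigoplus_iT_0C_i$. Its support is all of $Z$, because every irreducible component of $Z$ contains $x$. If the system avoids $W-x$, then $Z\cap W\subseteq\{x\}$.

\begin{corollary}\label{cor:test}
Let $x\in A$, let $W\subseteq A$ be closed of dimension at most $d$, and let $V\subseteq T_0A$ be a subspace of dimension $d$. There is a test sheaf at $x$ whose support $Z$ is smooth at $x$, with $T_xZ=V$ and $Z\cap W\subseteq\{x\}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:avoid} to the set $W-x$, once for each vector in a basis of $V$. This is possible because $d+(d-1)\leq g-2$.
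\end{proof}

\section{Supports and extensions}

In this chapter, we describe the relative position of two supports in terms of the dimensions of the groups $\Ext^i$. Throughout, $F$ and $G$ are objects of $\EGV_d(A)$.

\subsection{Finite intersections}

We start with the case where everything can be computed locally.

\begin{lemma}\label{lem:finite}
If $\Supp F\cap\Supp G$ is finite, then $\Ext^i(F,G)=0$ unless $d\leq i\leq g-d$, and
\[
 \Ext^{g-d}(F,G)\simeq H^0(A,F^D\otimes G).
\]
The latter space is nonzero if and only if the two supports meet.
\end{lemma}

\begin{proof}
The complex $F^D\Ltensor G$ has finite support and no cohomology in positive degrees. Thus \eqref{eq:ext} gives the formula, as well as the vanishing for $i>g-d$. The vanishing for $i<d$ follows by exchanging $F$ and $G$ and using Serre duality. The last assertion is Nakayama's lemma.
\end{proof}

\begin{definition}
The pair $(F,G)$ is \emph{tight} if $\Ext^{\bullet}(F,G)$ is nonzero and concentrated in degrees $d\leq i\leq g-d$.
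\end{definition}

To study tight pairs, we let $G$ move. On $A\times A\times\Ah$, with coordinates $(z,a,\alpha)$, consider the derived tensor product of the pullbacks of $F^D$ by $z$, of $G$ by $z-a$, and of the Poincar\'e bundle by $(z,\alpha)$. Its derived direct image under $(a,\alpha)$ is a perfect complex $\shK$ on $A\times\Ah$. By base change,
\begin{equation}\label{eq:fibers}
\begin{split}
 \shK|_{\{a\}\times\Ah}&\simeq\derR\Phi\bigl(F^D\Ltensor t_{a*}G\bigr),\\
 H^i\bigl(\shK\Ltensor\CC(a,\alpha)\bigr)&\simeq\Ext^{g-d+i}(F,t_{a*}G\otimes\alpha),
\end{split}
\end{equation}
where restrictions are taken in the derived sense. In particular, the dimensions of the groups in the second line are upper semicontinuous in $(a,\alpha)$.

The next lemma uses the new intersection theorem \cite{PeskineSzpiro,Roberts}: if a complex $0\to M^{-c}\to\dotsb\to M^0\to0$ of finite free modules over a noetherian local ring $R$ has nonzero cohomology of finite length, then $\dim R\leq c$. Its application to integral transforms goes back to Bridgeland and Maciocia \cite{BM}.

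\begin{lemma}\label{lem:tight}
Consider the following condition on irreducible components $Z\subseteq\Supp F$ and $Z'\subseteq\Supp G$:
\begin{equation}\label{eq:good}
 Z\cap Z'\neq\emptyset\quad\text{and}\quad\dim(Z-Z')=2d.
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item\label{en:exists} If $(F,G)$ is tight, then some pair of components satisfies \eqref{eq:good}.
\item\label{en:nonzero} Suppose that $Z$ and $Z'$ satisfy \eqref{eq:good}. Then $\Supp F\cap(\Supp G+a)$ is finite and nonempty for general $a\in Z-Z'$, and
\[
 \Ext^{g-d}(F,t_{a*}G\otimes\alpha)\neq0
\]
for every $a\in Z-Z'$ and every $\alpha\in\Ah$. In particular, $\Ext^{g-d}(F,G)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(F,G)$ is tight, then by \eqref{eq:fibers}, the restriction of $\shK$ to $A\times\{0\}$ is represented near the origin by a complex of free modules in degrees $-(g-2d),\dotsc,0$ that is not exact at the origin. Choose an irreducible component of its support through the origin, and localize at the generic point. The new intersection theorem shows that this component has codimension at most $g-2d$. On the other hand, it is contained in $\Supp F-\Supp G$, and hence in one of the sets $Z-Z'$. That set contains the origin and has dimension $2d$, which proves \ref{en:exists}.

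For \ref{en:nonzero}, note that $\Supp F\cap(\Supp G+a)$ is the fiber over $a$ of the difference morphism $\Supp F\times\Supp G\to A$. The source has dimension $2d$, and so the points with infinite fiber form a closed set of dimension less than $2d$. This proves the first assertion. The second one holds for general $a\in Z-Z'$ by Lemma~\ref{lem:finite}, and then for every $a\in Z-Z'$ by semicontinuity.
\end{proof}

\subsection{Inclusion and disjointness}

We can now show that the two most basic relations between supports are intrinsic to the category.

\begin{proposition}\label{prop:incidence}
Let $F,F_1,G\in\EGV_d(A)$.
\begin{enumerate}[label=(\alph*)]
\item One has $\Supp F\subseteq\Supp F_1$ if and only if $\Ext^{\bullet}(F_1,T)\neq0$ for every $T\in\EGV_d(A)$ such that $(F,T)$ is tight.
\item One has $\Supp F\cap\Supp G\neq\emptyset$ if and only if $\Ext^{\bullet}(F,G_1)\neq0$ for some $G_1\in\EGV_d(A)$ with $\Supp G_1=\Supp G$.
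\end{enumerate}
Consequently, an equivalence as in Theorem~\ref{thm:main} and its inverse both preserve inclusion and disjointness of supports.
\end{proposition}

\begin{proof}
Suppose that $\Supp F\subseteq\Supp F_1$. By purity, every irreducible component of the first set is a component of the second. If $(F,T)$ is tight, the two parts of Lemma~\ref{lem:tight} therefore give $\Ext^{g-d}(F_1,T)\neq0$. Suppose instead that there is a point $x\in\Supp F\setminus\Supp F_1$. Corollary~\ref{cor:test} provides a test sheaf $T$ at $x$ whose support meets $\Supp F\cup\Supp F_1$ only at $x$. Then $(F,T)$ is tight by Lemma~\ref{lem:finite}, whereas $\Ext^{\bullet}(F_1,T)=0$. This proves (a).

Sheaves with disjoint supports have no extensions. If the supports of $F$ and $G$ meet, then $F^D\Ltensor G$ is nonzero. Its Fourier-Mukai transform is then nonzero as well, and so has a nonzero derived fiber. By \eqref{eq:fibers}, this means that $\Ext^{\bullet}(F,G\otimes\alpha)\neq0$ for some $\alpha\in\Ah$. This proves (b).
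\end{proof}

\subsection{Intersections in a single point}

The following criterion is the main step in the proof of Theorem~\ref{thm:main}. It makes no assumptions about the singularities of the two sheaves, or about the dimension of the intersection.

\begin{proposition}\label{prop:one-point}
Suppose that for every $\alpha\in\Ah$, the pair $(F,G\otimes\alpha)$ is tight and $\dim\Ext^{g-d}(F,G\otimes\alpha)=1$. Then $\Supp F\cap\Supp G$ consists of exactly one point.
\end{proposition}

\begin{proof}
Consider the set of points of $A\times\Ah$ where the derived fiber of $\shK$ has either nonzero cohomology in a positive degree, or cohomology of dimension at least two in degree zero. This set is closed and disjoint from $\{0\}\times\Ah$. Since $\Ah$ is complete, it is disjoint from $U\times\Ah$ for some open neighborhood $U$ of the origin. Over $U\times\Ah$, the complex $\shK$ is locally represented by a complex of free modules in nonpositive degrees, and so the formation of $\mathscr{H}^0(\shK)$ commutes with base change.

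By Lemma~\ref{lem:tight}\ref{en:exists}, there are components $Z$ and $Z'$ satisfying \eqref{eq:good}. Let $\Sigma=(Z-Z')\cap U$; this is an irreducible variety containing the origin. By Lemma~\ref{lem:tight}\ref{en:nonzero} and the choice of $U$, every fiber of the coherent sheaf
\[
 \shL=\mathscr{H}^0(\shK)\otimes\shO_{\Sigma\times\Ah}
\]
is one-dimensional. Thus $\shL$ is a line bundle. For $a\in\Sigma$, its restriction $\shL_a$ to $\{a\}\times\Ah$ is the cohomology sheaf in degree zero of $\derR\Phi(F^D\Ltensor t_{a*}G)$, and that complex has no cohomology in positive degrees.

For general $a\in\Sigma$, the complex $F^D\Ltensor t_{a*}G$ has finite support. On sheaves with finite support, $\derR\Phi$ is exact, and it takes a sheaf of length $n$ to a vector bundle of rank $n$. It follows that $F^D\otimes t_{a*}G$ has length one, and that $\shL_a\in\Pic^0(\Ah)$. As $\Sigma$ is connected, we also have $\shL_0\in\Pic^0(\Ah)$, and so $\shL_0\simeq P_x$ for a unique point $x\in A$.

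Now let $y\in A$ be arbitrary. Both $F^D\Ltensor G$ and its transform are concentrated in nonpositive degrees, and therefore
\begin{align*}
 \Hom\bigl(F^D\otimes G,\CC(y)\bigr)
 &\simeq\Hom\bigl(F^D\Ltensor G,\CC(y)\bigr)\\
 &\simeq\Hom\bigl(\derR\Phi(F^D\Ltensor G),P_y\bigr)
 \simeq\Hom(P_x,P_y).
\end{align*}
The first space is nonzero exactly when $y\in\Supp F\cap\Supp G$, and the last one exactly when $y=x$.
\end{proof}

\section{Reconstruction}

In this chapter, we fix a $\CC$-linear equivalence $\Psi\colon\EGV_d(A)\to\EGV_d(B)$ as in Theorem~\ref{thm:main}, and use the abbreviation
\[
 S(F)=\Supp\Psi(F)\subseteq B.
\]
The following elementary remark will be used twice. If $M$ and $N$ are finite modules over a local ring $(R,\mm)$, then $M\otimes N$ has length one if and only if $M\simeq R/I$ and $N\simeq R/J$ with $I+J=\mm$. For $R=\shO_{A,x}$, the last condition says that the Zariski tangent spaces of the subschemes defined by $I$ and $J$ intersect trivially.

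\subsection{The map on points}

Fix a point $x\in A$, and a test sheaf $T$ at $x$ whose support $Z$ is smooth at $x$. We say that another test sheaf $G$ at $x$ \emph{crosses} $T$ if
\[
 \Supp G\cap Z=\{x\}\quad\text{and}\quad T_x(\Supp G)\cap T_xZ=0.
\]
Here the support of $G$ is allowed to be singular at $x$.

\begin{lemma}\label{lem:stalk}
Let $\Theta$ be a $\CC$-linear autoequivalence of $\EGV_d(A)$ with $\Supp\Theta(F)=\Supp F$ for every $F$. Then $\Theta(T)\simeq\shO_Z$ near $x$.
\end{lemma}

\begin{proof}
Let $v$ be a tangent vector that does not belong to $T_xZ$. By Corollary~\ref{cor:test}, there is a test sheaf $G$ crossing $T$ whose support is smooth at $x$ and tangent to $v$. Lemma~\ref{lem:finite} gives
\[
 \dim H^0\bigl(A,\Theta(G)^D\otimes\Theta(T)\bigr)
 =\dim\Ext^{g-d}\bigl(\Theta(G),\Theta(T)\bigr)
 =\dim\Ext^{g-d}(G,T)=1.
\]
Near $x$, we thus have $\Theta(G)^D\simeq\shO_X$ and $\Theta(T)\simeq\shO_Y$, for closed subschemes $X$ and $Y$ with $T_xX\cap T_xY=0$. Since $X$ contains $\Supp G$, we have $v\in T_xX$, and so $v\notin T_xY$. The germ of $Y$ does not depend on $v$, and therefore $T_xY=T_xZ$. The scheme $Y$ thus has dimension and embedding dimension both equal to $d$ at $x$. It is consequently smooth at $x$, and equal to $Z$ near $x$.
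\end{proof}

\begin{lemma}\label{lem:crossing}
If $G$ crosses $T$, then $S(T)\cap S(G)$ consists of a single point $y(G)$.
\end{lemma}

\begin{proof}
Given $\beta\in\Pic^0(B)$, consider the autoequivalence
\[
 \Theta(F)=\Psi^{-1}\bigl(\Psi(F)\otimes\beta^{-1}\bigr).
\]
It fixes all supports by Proposition~\ref{prop:incidence}, and so $\Theta(T)^D\simeq\shO_Z$ near $x$ by Lemma~\ref{lem:stalk}. According to Lemma~\ref{lem:finite}, the pair $(\Theta(T),G)$ is tight, and its group $\Ext^{g-d}$ is one-dimensional. Since
\[
 \Ext^i\bigl(\Psi(T),\Psi(G)\otimes\beta\bigr)\simeq\Ext^i\bigl(\Theta(T),G\bigr)
\]
and $\beta$ is arbitrary, Proposition~\ref{prop:one-point} applies to $\Psi(T)$ and $\Psi(G)$.
\end{proof}

\begin{proposition}\label{prop:bijection}
There is a unique bijection $f\colon A\to B$ on closed points such that $f(\Supp F)=S(F)$ for every $F\in\EGV_d(A)$.
\end{proposition}

\begin{proof}
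We keep the notation from above. By Lemma~\ref{lem:avoid}, there is a system $(C_1,\dotsc,C_d)$ of smooth curves that avoids $Z-x$, and whose tangent vectors $v_1,\dotsc,v_d$ at the origin are linearly independent modulo $T_xZ$. Let $G_0$ be a corresponding test sheaf at $x$, and set $y=y(G_0)$. We claim that
\begin{equation}\label{eq:points}
 x\in\Supp F\quad\Longleftrightarrow\quad y\in S(F)
\end{equation}
for every $F\in\EGV_d(A)$.

Suppose first that $x\notin\Supp F$. The idea is to move $G_0$ away from $F$ by replacing its curves one at a time. We choose smooth connected curves $C_1',\dotsc,C_d'$ through the origin, with tangent vectors $v_1',\dotsc,v_d'$, such that for each $j=1,\dotsc,d$:
\begin{enumerate}[label=(\roman*)]
\item $v_j'$ is not in the span of $T_xZ$ and $v_1',\dotsc,v_{j-1}',v_j,\dotsc,v_d$;
\item $(C_1',\dotsc,C_j',C_{j+1},\dotsc,C_d)$ avoids $Z-x$;
\item $(C_1',\dotsc,C_j')$ avoids $\Supp F-x$.
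\end{enumerate}
This can be done by induction on $j$. The span in (i) has dimension $2d<g$. If we omit $C_j'$ from the systems in (ii) and (iii), they have length at most $d-1$ and avoid the sets in question by induction, and so Lemma~\ref{lem:avoid} applies.

Let $G_j$ be a test sheaf at $x$ for the system in (ii), and let $E_j$ be a test sheaf at $x$ for the system
\[
 (C_1',\dotsc,C_{j-1}',\,C_j\cup C_j',\,C_{j+1},\dotsc,C_d).
\]
This system avoids $Z-x$, because those for $G_{j-1}$ and $G_j$ do. The tangent space to $C_j\cup C_j'$ at the origin is spanned by $v_j$ and $v_j'$. By (i), all these test sheaves are therefore defined, and all of them cross $T$. Now $\Supp E_j$ contains both $\Supp G_{j-1}$ and $\Supp G_j$. Proposition~\ref{prop:incidence} shows that $S(E_j)$ contains both $S(G_{j-1})$ and $S(G_j)$, and so Lemma~\ref{lem:crossing} gives
\[
 y(G_{j-1})=y(E_j)=y(G_j).
\]
It follows that $y\in S(G_d)$. By (iii), the supports of $G_d$ and $F$ are disjoint. Hence $S(G_d)$ and $S(F)$ are disjoint, and $y\notin S(F)$.

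Suppose next that $y\notin S(F)$. By Corollary~\ref{cor:test}, applied on $B$, there is an object $G$ such that $S(G)$ contains $y$ and is disjoint from $S(F)$. What we have just proved gives $x\in\Supp G$. Since the supports of $F$ and $G$ are disjoint, we get $x\notin\Supp F$. This proves \eqref{eq:points}.

Given two distinct points of $A$ or of $B$, there is a test sheaf whose support contains the first but not the second. The point $y=f(x)$ is therefore uniquely determined by \eqref{eq:points}, and the same construction for $\Psi^{-1}$ produces an inverse to $f$.
\end{proof}

\subsection{Restriction to curves}

So far, we have only compared the dimensions of the groups $\Ext^i$. To see that $f$ is algebraic, we use the fact that $\Psi$ is linear on $\Ext^1$. We need a local property of sheaves that is both preserved by $\Psi$ and well-behaved in families.

\begin{definition}
Let $E\in\EGV_d(A)$, and let $x\in\Supp E$ be a point with maximal ideal $\mm$. We say that $E$ is \emph{thin} at $x$ if
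\[
 \dim E/\mm E=1\quad\text{and}\quad\dim E/\mm^2E\leq g-d+1.
\]
\end{definition}

In other words, $E$ is isomorphic near $x$ to the structure sheaf of a closed subscheme whose tangent space at $x$ has dimension at most $g-d$.

\begin{lemma}\label{lem:thin}
The sheaf $E$ is thin at $x$ if and only if $\Psi(E)$ is thin at $f(x)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bijection}, it is enough to show that $E$ is thin at $x$ if and only if there exists $G\in\EGV_d(A)$ with
\[
 \Supp G\cap\Supp E=\{x\}\quad\text{and}\quad\dim\Ext^{g-d}(G,E)=1.
\]
Given such a $G$, the sheaf $G^D\otimes E$ has length one by Lemma~\ref{lem:finite}. Near $x$, the two factors are then structure sheaves of subschemes whose tangent spaces intersect trivially. The first tangent space has dimension at least $d$, and so $E$ is thin. Conversely, if $E\simeq\shO_Y$ near $x$ and $\dim T_xY\leq g-d$, we obtain $G$ from Corollary~\ref{cor:test}, with $W=\Supp E$ and $V\cap T_xY=0$.
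\end{proof}

Now fix a very ample line bundle $H$ on $A$, and a smooth curve $C\subseteq A$ through the origin that is a complete intersection of $g-1$ divisors in $|H|$. Its normal bundle is $N_C=H|_C^{\oplus(g-1)}$. By the Lefschetz theorem, $C$ is connected and generates $A$.

\begin{proposition}\label{prop:curve}
For every $a\in A$, the restriction of $f$ to $a+C$ is a morphism.
\end{proposition}

\begin{proof}
After composing $\Psi$ with a translation, we may assume that $a=0$.

\emph{Step 1.} We first embed $C$ into a suitable support. The tangent lines of $C$ form a subset of dimension at most one in $\PP(T_0A)$. Since $d\leq g-2$, we can choose independent vectors $v_2,\dotsc,v_d$ whose span contains none of these lines. Let $x\notin C$ be any point. By Lemma~\ref{lem:avoid}, there is a system $(C_2,\dotsc,C_d)$ of smooth curves with these tangent vectors that avoids $(C-C)\cup(x-C)$; the dimension condition holds because $2+(d-2)\leq g-2$.

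Let $F=\derR s_*(L_1\boxtimes\dotsb\boxtimes L_d)$ be the sheaf attached to the curves $C,C_2,\dotsc,C_d$ by Lemma~\ref{lem:sum}, and set $Z=C+C_2+\dotsb+C_d$. Every $p\in C$ has the single preimage $(p,0,\dotsc,0)$ under $s$, and the tangent spaces there are independent. Thus $\Supp F=Z$, and near $C$, the variety $Z$ is smooth and $F$ is a line bundle on it. Moreover, $x\notin Z$. Since $x$ was arbitrary, $C$ is an intersection of supports, and Proposition~\ref{prop:bijection} shows that $f(C)$ is closed in $B$. From now on, we fix one such $F$.

\emph{Step 2.} Next, we describe the self-extensions of $F$. Set $V=\Ext^1(F,F)$, and for $\eta\in V$, let
\[
 0\to F\to E_\eta\to F\to0
\]
be the corresponding extension. Near $C$, the sheaf $\mathscr{E}xt^1(F,F)$ is the normal bundle $N_Z$, and so we get a morphism of vector bundles $\nu\colon V\otimes\shO_C\to N_Z|_C$. For $p\in C$, let $V_p\subseteq V$ be the kernel of $\nu$ at $p$. We claim that
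\begin{equation}\label{eq:Vp}
 V_p=\{\eta\in V\mid\text{$E_\eta$ is not thin at $p$}\}.
\end{equation}
Indeed, let $I\subseteq\mm\subseteq\shO_{A,p}$ be the ideal of $Z$. The connecting map
\[
 I/\mm I\simeq\Tor_1\bigl(F,\CC(p)\bigr)\to F\otimes\CC(p)\simeq\CC
\]
is, up to sign, the normal vector $\nu(\eta)(p)$. If it vanishes, then $\dim E_\eta/\mm E_\eta=2$. If it does not, then the stalk of $E_\eta$ is of the form $\shO_{A,p}/J$, where $J\subseteq I$ and $I/J$ is cyclic. The tangent space defined by $J$ then has dimension at most $d+1\leq g-d$, and $E_\eta$ is thin. This proves \eqref{eq:Vp}.

A section $\sigma\in H^0(C,N_C)$ defines a first-order deformation of $C$ in $A$, and $L_1$ extends to it because $H^2(C,\shO_C)=0$. Replacing $L_1$ by this extension in the definition of $F$, we obtain a self-extension of $F$. Near $p\in C$, it is the structure sheaf of the induced first-order deformation of $Z$. Its normal vector at $p$ is therefore, up to sign, the image of $\sigma(p)$ under the surjection $N_C\to N_Z|_C$. As $H$ is very ample, the values of $\sigma$ at two distinct points can be prescribed arbitrarily. We conclude that $\nu$ is surjective, so that the spaces $V_p$ form a vector bundle $\mathscr{V}$ on $C$, and that
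\begin{equation}\label{eq:separate}
 V_p\not\subseteq V_{p'}\quad\text{whenever $p\neq p'$.}
\end{equation}

\emph{Step 3.} Finally, we show that the graph of $f|_C$ is closed. The functor $\Psi$ induces a linear isomorphism $V\simeq\Ext^1(\Psi(F),\Psi(F))$. The sheaves $\Psi(E_\eta)$ are thus the restrictions of a single coherent sheaf on $V\times B$, namely the universal extension. All of them have support $S(F)\supseteq f(C)$, and the two dimensions in the definition of thinness are upper semicontinuous. It follows that
\[
 R=\{(\eta,y)\in V\times f(C)\mid\text{$\Psi(E_\eta)$ is not thin at $y$}\}
\]
is closed. By Lemma~\ref{lem:thin} and \eqref{eq:Vp}, the fiber of $R$ over $f(p')$ is $V_{p'}$. In view of \eqref{eq:separate}, the graph of $f|_C$ is equal to
\[
 \Gamma=\{(p,y)\in C\times f(C)\mid V_p\times\{y\}\subseteq R\}.
\]
The complement of $\Gamma$ is the image of an open set under the projection $\mathscr{V}\times f(C)\to C\times f(C)$, which is an open map. Hence $\Gamma$ is closed. The projection $\Gamma\to C$ is proper and bijective, and $C$ is smooth. Since we are in characteristic zero, it is an isomorphism by Zariski's main theorem.
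\end{proof}

\subsection{Proof of the main result}\label{par:proof}

It remains to pass from the translates of $C$ to all of $A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the bijection in Proposition~\ref{prop:bijection}. For $a\in A$, the formula
\[
 u_a(c)=f(a+c)-f(a)
\]
defines a morphism $u_a\colon C\to B$ with $u_a(0)=0$, by Proposition~\ref{prop:curve}. Such morphisms correspond to homomorphisms from the Jacobian of $C$ to $B$, and so there are only countably many of them.

Fix $a\in A$. Because $C$ is uncountable, there is a morphism $u$ such that $u_{a+c'}=u$ for infinitely many $c'\in C$. For each $c\in C$, the map
\[
 c'\mapsto u_{a+c'}(c)=f(a+c+c')-f(a+c')
\]
is a morphism from $C$ to $B$, again by Proposition~\ref{prop:curve}. It takes the value $u(c)$ infinitely often, and is therefore constant. This shows that $u_{a+c'}=u_a$ for all $a\in A$ and $c'\in C$. Since $C$ generates $A$, the addition morphism $C^g\to A$ is surjective, and so $u_a=u_0$ for every $a$. Consequently,
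\[
 f(c_1+\dotsb+c_g)=f(0)+u_0(c_1)+\dotsb+u_0(c_g).
\]
The graph of $f$ is thus the image of a morphism $C^g\to A\times B$, and is a closed subvariety. It maps bijectively to both $A$ and $B$, and so both projections are isomorphisms by Zariski's main theorem. Uniqueness is part of Proposition~\ref{prop:bijection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The conditions are sufficient by Theorem~\ref{thm:chen}\ref{en:abelian}. Conversely, suppose that the two categories are equivalent. Then $\dim B=g$ and $e\in\{d,g-d\}$ by Theorem~\ref{thm:chen}\ref{en:dimensions}. Neither the hypothesis nor the conclusion changes if we replace $(A,d)$ by $(\Ah,g-d)$, or $(B,e)$ by $(\widehat{B},g-e)$. We may therefore assume that $d=e<g/2$. Theorem~\ref{thm:main} now gives an isomorphism of varieties $f\colon A\to B$, and $f-f(0)$ is an isomorphism of abelian varieties.
\end{proof}

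\section{The middle dimension}

When $2d=g$, two supports can in general no longer be made disjoint, and the arguments above break down from Corollary~\ref{cor:test} on. In this chapter, we show that on surfaces the conclusion itself fails.

\subsection{Abelian surfaces}

The reason is that simple objects in a Calabi-Yau category of dimension two have no higher products. For finitely many objects, results of this kind are well known \cite{BGV,BMM,Davison}. We need to treat all simple objects at once, and so we include a proof. It relies on the compatibility between Hodge theory and Serre duality, as in \cite{Polishchuk}.

\begin{lemma}\label{lem:formal}
Let $A$ be an abelian surface, and let $\mathcal{S}$ be a set of representatives for the simple objects of $\EGV_1(A)$. Up to $\CC$-linear equivalence, $\EGV_1(A)$ is determined by the set $\mathcal{S}$ and the function $(S,S')\mapsto\dim\Ext^1(S,S')$.
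\end{lemma}

\begin{proof}
By Schur's lemma and Serre duality, $\Hom(S,S')$ and $\Ext^2(S,S')$ are one-dimensional for $S=S'$, and zero otherwise. Choose a finite locally free resolution of each $S\in\mathcal{S}$. Let $\mathcal{A}(S,S')$ be the total Dolbeault complex of the complex of homomorphisms between the two resolutions, with differential $D$. These complexes form a differential graded category whose cohomology is $\Ext^{\bullet}(S,S')$. Integrating the supertrace against a nonzero holomorphic two-form gives a functional $\tau\colon\mathcal{A}^2(S,S)\to\CC$. It vanishes on boundaries and on graded commutators, and the pairing $\langle a,b\rangle=\tau(ab)$ induces Serre duality.

We now choose decompositions
\[
 \mathcal{A}^i=\mathcal{H}^i\oplus D\mathcal{A}^{i-1}\oplus\mathcal{L}^i,
\]
in which the first two summands add up to the kernel of $D$. In degree one, we use Hodge theory for a flat metric on $A$ and hermitian metrics on the resolutions: $\mathcal{H}^1$ is the space of harmonic elements, and $\mathcal{L}^1=D^*\mathcal{A}^2$. The operator $D$ is self-adjoint up to sign for the bilinear pairing. So is $D^*$, because it is conjugate to $\pm D$ under the antilinear Hodge star operator. As $D^*$ annihilates $\mathcal{H}^1\oplus\mathcal{L}^1$, we get
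\begin{equation}\label{eq:orthogonal}
 \langle\mathcal{L}^1,\mathcal{H}^1\oplus\mathcal{L}^1\rangle=0.
\end{equation}
In the other degrees, we only require that $\id_S\in\mathcal{H}^0(S,S)$ and that $\tau$ vanish on $\mathcal{L}^2(S,S)$. The latter is possible because $\tau$ is nonzero on $\mathcal{H}^2(S,S)$.

Let $\pi$ be the projection to $\mathcal{H}$, and let $h$ be the homotopy that vanishes on $\mathcal{H}\oplus\mathcal{L}$ and inverts $D\colon\mathcal{L}\to D\mathcal{A}$. Homotopy transfer \cite{Merkulov} gives a minimal $A_\infty$-category $\mathcal{H}$, quasi-isomorphic to $\mathcal{A}$, with products
\[
 m_n=\pi\sum_{i+j=n}\pm\,\phi_i\cdot\phi_j,\qquad
 \phi_n=h\sum_{i+j=n}\pm\,\phi_i\cdot\phi_j\qquad(n\geq2),
\]
where $\phi_1$ is the inclusion. It is strictly unital, because $\id_S\in\mathcal{H}$ and $h^2$, $\pi h$ and $h\phi_1$ all vanish. On arguments of degree one, $\phi_n$ takes values in $\mathcal{L}^1$ for $n\geq2$. Since $\tau\pi=\tau$, it follows from \eqref{eq:orthogonal} that $\tau m_n=0$ on such arguments for $n\geq3$, whenever source and target agree. But $\tau$ is injective on $\mathcal{H}^2(S,S)$, and $\mathcal{H}^2(S,S')=0$ for $S\neq S'$. Hence $m_n$ vanishes on arguments of degree one for every $n\geq3$.

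By Theorem~\ref{thm:chen}\ref{en:abelian}, $\EGV_1(A)$ is the category of iterated extensions of objects in $\mathcal{S}$. Such a category is equivalent to the degree zero cohomology of the category of twisted objects over a minimal model \cite[\S7]{Keller}. A twisted object is a finite sum of objects of $\mathcal{S}$, together with a strictly triangular matrix $\delta$ of classes of degree one such that $\sum_n\pm m_n(\delta,\dotsc,\delta)=0$. In our case, this equation reduces to $m_2(\delta,\delta)=0$. By strict unitality and the absence of classes of negative degree, the morphisms are just the matrices of classes of degree zero that commute with the $\delta$'s, composed in the usual way.

The category is thus determined by the vector spaces $\Ext^1(S,S')$ and the skew-symmetric Serre pairings among them. These pairings make $\Ext^1(S',S)$ dual to $\Ext^1(S,S')$ for $S\neq S'$, and make $\Ext^1(S,S)$ into a symplectic vector space. Such data are determined up to isomorphism by the dimensions.
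\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Let $\theta$ be the class of the principal polarization on $A$. Every nonzero $S\in\EGV_1(A)$ has rank zero and $c_1(S)=n(S)\theta$ for some integer $n(S)\geq1$. For $S,S'\in\mathcal{S}$, the Riemann-Roch formula gives
\[
 \dim\Ext^1(S,S')=
 \begin{cases}
 2n(S)n(S')&\text{if $S\neq S'$,}\\
 2n(S)^2+2&\text{if $S=S'$.}
 \end{cases}
\]
For each $n\geq1$, there is a smooth connected curve of class $n\theta$. For $n=1$, this is because $A$ is not a product of elliptic curves; for $n\geq2$, it follows from Bertini's theorem. A line bundle without cohomology on such a curve is a simple object of $\EGV_1(A)$, since its quotient by a nonzero subobject has finite support and must vanish by purity. Its translates give continuum many isomorphism classes, and there are only continuum many coherent sheaves altogether. Thus the set of $S\in\mathcal{S}$ with $n(S)=n$ has the cardinality of the continuum, for every $n\geq1$.

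The same holds on $B$, and so there is a bijection between the two sets of simple objects that preserves the function $n$. It preserves the dimensions of all the groups $\Ext^1$, and Lemma~\ref{lem:formal} completes the proof.
\end{proof}

\begin{note}
The proof of Lemma~\ref{lem:formal} uses that $\Ext^2$ is dual to $\Hom$, which is special to surfaces. It therefore says nothing about the case $d=g/2\geq2$.
\end{note}

What remains of Chen's conjecture is the following question. Duality has to be allowed here, because the Fourier-Mukai transform preserves the middle dimension.

\begin{problem}
Let $A$ and $B$ be abelian varieties of dimension $2d\geq4$, and suppose that $\EGV_d(A)$ and $\EGV_d(B)$ are equivalent as $\CC$-linear categories. Is $B$ isomorphic to $A$ or to $\Ah$? After composing with the Fourier-Mukai transform if necessary, does the equivalence act on supports by an isomorphism of varieties?
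\end{problem}

\end{document}
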